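\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\proof}{\noindent{\it Proof}.\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Singular steady solutions of the supercritical quasi-geostrophic
equation with critical H\"older regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}. We construct singular steady solutions of the 2D
quasi-geostrophic equation with dissipation $(-\Delta)^\alpha$, for every
sufficiently small $\alpha>0$. The unforced equation has a nonzero solution
$r^{1-2\alpha}g(\vp-b\log r)$ with $g$ smooth. The same singularity occurs in
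a compactly supported steady Leray-Hopf solution, driven by a smooth force
that vanishes near the singular point. In these two settings the regularity
criterion $\theta\in C^\delta$, $\delta>1-2\alpha$, of Constantin and Wu
fails at $\delta=1-2\alpha$.

\vspace{.2in}\noindent AMS (MOS) Numbers: 35Q35, 35B65, 35C06, 76D03

\vspace{.1in}\noindent Keywords: the 2D quasi-geostrophic equation,
supercritical dissipation, singular solutions, scale invariance.

\section{Introduction}

This paper concerns the dissipative surface quasi-geostrophic (QG) equation
\begin{equation}\label{qg}
\partial_t\theta+u\cdot\nabla\theta+\kappa(-\Delta)^\alpha\theta=F,
\qquad x\in\R^2,
\end{equation}
with $\kappa>0$ and with velocity
\begin{equation}\label{vel}
u=\nabla^\perp\Lambda^{-1}\theta,\qquad
\Lambda=(-\Delta)^{1/2},\qquad
\nabla^\perp=(\partial_{x_2},-\partial_{x_1}).
\end{equation}
The force $F$ will be either zero or smooth and independent of time. The
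equation describes the temperature on the boundary of a rapidly rotating
stratified fluid, and it is a standard model for the formation of
singularities in incompressible flow \cite{CMT}. When $F=0$ it is invariant
under
$\theta\mapsto\lambda^{2\alpha-1}\theta(\lambda x,\lambda^{2\alpha}t)$,
which preserves the seminorm of $C^{1-2\alpha}$.

Weak solutions exist for all time \cite{Res}, and the main question is
whether they are smooth. For $\alpha=\frac12$ regularity was proved in
\cite{CV} and \cite{KNV}; see \cite{CTV} for the forced equation. For
$\alpha<\frac12$, Constantin and Wu \cite{CW} showed that a Leray-Hopf
solution bounded in $C^\delta$ with $\delta>1-2\alpha$ is classical. Their
argument is unaffected by a smooth force, and Silvestre \cite{Sil} gave a
local counterpart for linear drift-diffusion equations. Dong and Pavlovi\'c
extended the criterion to scale invariant spaces with finite integrability in
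time \cite{DP1,DP2}. The space $L^\infty_tC^{1-2\alpha}_x$ has been reached
for the unforced equation under an additional hypothesis, such as continuity
in time \cite{DP2} or smallness \cite{XHLW}. Eventual and partial regularity
are also known \cite{Dab,CH}.

The examples in the opposite direction are of other kinds. The discontinuous
solutions of \cite{SVZ} have a prescribed drift. The solutions of \cite{CM}
lose Sobolev regularity but are smooth for positive time. Convex integration
produces steady solutions that are only distributions \cite{CKL,GR}.
Homogeneous steady states were recently found for the inviscid equation
\cite{AGJ,PC}. We know of no earlier H\"older continuous solution of
(\ref{qg}) whose singularity persists in spite of the dissipation.

We show that such solutions exist, exactly at the exponent $1-2\alpha$, for
all sufficiently small $\alpha>0$. Theorem \ref{main} gives a nonzero steady
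solution of the unforced equation of the form
$$
\Theta=-A\,r^{1-2\alpha}g(\vp-b\log r),\qquad g\in C^\infty .
$$
It is invariant under the scaling of the equation combined with a rotation.
It is thus an analogue of the Landau solutions and Hamel spirals of the
Navier-Stokes equations (see \cite{Sv}), with no force acting at the origin.
Theorem \ref{finite} gives a compactly supported steady solution in
$C^{1-2\alpha}\cap H^1$ with the same singularity. Its force is smooth and
vanishes in a neighborhood of the singular point. Consequently Leray-Hopf
solutions with a smooth steady force need never become smooth, there is no
interior regularity theorem in $L^\infty_tC^{1-2\alpha}_x$, and there is no
Liouville theorem in the homogeneous version of this space. Since the
solutions are constant in time, continuity in time does not help unless
$C^{1-2\alpha}$ is replaced by the closure of the smooth functions.

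The construction starts from $|x_2|^{1-2\alpha}$, a steady state of the
inviscid equation, taken with a large amplitude of order $\alpha/\eps$.
Dissipation tends to fill the valley along $x_2=0$. Bending the valley into a
logarithmic spiral creates a strain that sharpens it again, and opens a wedge
of reversed flow of angle about $2\eps$. One compatibility condition then
remains. Between the wedge and angles of order one, the correction to the
stream function behaves like a harmonic oscillator of frequency
$\sqrt{2\alpha}$ in the logarithm of the angle. To leading order the
condition reads
$$
\cos\big(\sqrt{2\alpha}\,\log(1/\eps)\big)=0,
$$
and it can be met by the choice of $\eps$. The use of a small exponent to
isolate the resonant part of the Biot-Savart law goes back to Elgindi
\cite{El}. Oscillations around a singular solution are familiar from the work
of Joseph and Lundgren \cite{JL}. The localization uses Kondrat'ev's method
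for conical points \cite{Ko}.

Our results do not settle global regularity for the unforced equation with
smooth data. They also do not give a singular solution that has finite energy
and is unforced on the whole plane, and they require $\alpha$ to be small.

Three sections follow. Section \ref{sec2} reduces the problem to the circle
and collects the estimates we need. Section \ref{sec3} contains the main
theorem, and Section \ref{sec4} the solutions of finite energy.

\section{Spiral profiles and related tools}\label{sec2}

Throughout, $\gamma=2\alpha$ is small, $a=1-\gamma$, and $(r,\vp)$ are polar
coordinates. The formula for the Fourier transform of homogeneous
distributions \cite[Chapter IV]{SW} gives, modulo polynomials,
\begin{equation}\label{mellin}
\Lambda^s(r^ze^{im\vp})=\mu_s(m,z)\,r^{z-s}e^{im\vp},\qquad
\mu_s(m,z)=2^s\frac{\Gamma(\frac{|m|-z+s}2)\,\Gamma(\frac{|m|+z+2}2)}
{\Gamma(\frac{|m|-z}2)\,\Gamma(\frac{|m|+z+2-s}2)} .
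\end{equation}
For a function in the homogeneous H\"older space of order $a$, the singular
integrals defining $u$ and $\Lambda^\gamma\theta$ converge up to additive
constants. These constants correspond to the symmetries $x\mapsto x+Ct$ and
$\theta\mapsto\theta+Ct$. We fix them by requiring $u$ and
$\Lambda^\gamma\theta$ to vanish at the origin, in agreement with
(\ref{mellin}). No such convention is needed for the solutions of Theorem
\ref{finite}.

We use the parameters
$$
\tau=\sqrt\gamma,\qquad \ell\in J=[\pi/4,3\pi/4],\qquad \eps=e^{-\ell/\tau}.
$$
Note that $\gamma\log(1/\eps)=\ell\tau$. Let $\T=\R/\pi\mathbb Z$, whose
Fourier modes are $e^{im\vp}$ with $m$ even. For real $b$ let $T_b$ and $L_b$
be the Fourier multipliers on $\T$ with symbols
$$
\tan(\pi\gamma/2)\,\mu_{-1}(m,a-imb)\qquad\mbox{and}\qquad
\eps^\gamma\mu_\gamma(m,a-imb).
$$
They preserve real functions. Consider
\begin{equation}\label{ansatz}
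\Theta=-A\,r^ag(\vp-b\log r),\qquad A=\kappa\tan(\pi\gamma/2)\,\eps^{-1-\gamma}.
\end{equation}
By (\ref{mellin}),
$\Lambda^{-1}\Theta=-A\cot(\pi\gamma/2)\,r^{1+a}f(\vp-b\log r)$ with
$f=T_bg$. In $u\cdot\nabla\Theta$ the terms containing $b$ cancel. Hence
$\Theta$ is a steady solution of (\ref{qg}) with $F=0$ if
\begin{equation}\label{profile}
{\cal E}(f,g)\equiv(1+a)fg'-af'g+\eps L_bg=0,\qquad f=T_bg .
\end{equation}

Put $\rho=|\sin\vp|$ and $\eta=(\eps/\rho)^\gamma$. The function
$\eps^\gamma|x_2|^a$ has profile $g_*=\rho\eta$. The one-dimensional version
of (\ref{mellin}) gives
\begin{equation}\label{base}
f_*\equiv T_0g_*=\frac{\rho^2\eta}{1+a},\qquad
L_0g_*=\nu_\gamma\,\rho\eta^2,\qquad \nu_\gamma=1+O(\gamma),
\end{equation}
and $(1+a)f_*g_*'-af_*'g_*=0$.

We will expand $g$ around $g_*$ in powers of $\eps/\rho$. Successive terms
have opposite parity, and our norms record this. Let
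$\omega=(\rho^2+\eps^2)^{1/2}$, and write $h_e$, $h_o$ for the even and odd
parts of $h$.

\begin{define}
For $k\in\mathbb Z$ and $s\in\{\frac34,1,2\}$, let
$$
|h|_{k,s}=\sup_{\vp_0\in\T}\omega(\vp_0)^{-k}
\big\|h(\vp_0+\omega(\vp_0)\,\cdot\,)\big\|_{H^s(-1/4,1/4)},\qquad
|h|_{k,0}=\sup_\T\omega^{-k}|h| .
$$
For these four values of $s$, let
$$
\|h\|_{E^s_k}=|h_e|_{k,s}+\eps^{-1}|h_o|_{k-1,s},\qquad
\|h\|_{O^s_k}=|h_o|_{k,s}+\eps^{-1}|h_e|_{k-1,s}.
$$
\end{define}

Since $\eps\le\omega$, both norms lie between $|h|_{k,s}$ and
$\eps^{-1}|h|_{k-1,s}$, up to constants. With constants independent of
$\eps$, we have $E_jE_k\subset E_{j+k}$, $E_jO_k\subset O_{j+k}$ and
$O_jO_k\subset E_{j+k}$, and differentiation maps $E^2_k$ to $O^1_{k-1}$ and
$O^2_k$ to $E^1_{k-1}$. We also use the function
$$
d(\vp)=\Big|\int_0^\vp\frac{d\vp'}{\omega(\vp')}\Big|
=\log\frac{\omega}{\eps}+O(1),\qquad |\vp|\le\frac\pi2 .
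$$
A constant $R\ge1$ will be fixed in Section \ref{sec3}, and $\gamma$ is
always taken small depending on $R$. The constants in $\lesssim$ and
$O(\cdot)$ are absolute. Those in $\lesssim_R$ and $O_R(\cdot)$ may depend
on $R$.

The first proposition says that $L_b$ is close to the identity.

\begin{prop}\label{pL}
Let $|b|\le\gamma$ and $\langle m\rangle=(1+m^2)^{1/2}$.
\begin{enumerate}
\item[1)] The symbol of $L_b$ is
$(\eps\langle m\rangle)^\gamma(1+O(\gamma))$, and that of $L_b-L_0$ is
$O(|b|\langle m\rangle^\gamma)$.
\item[2)] For $0<|y|\le\pi/2$, the kernel $K$ of $L_b$ satisfies
$|K(y)|+|yK'(y)|\lesssim\gamma\eps^\gamma|y|^{-1-\gamma}$.
\item[3)] $|L_bv-v|_{0,3/4}\lesssim\tau|v|_{0,1}$.
\end{enumerate}
\end{prop}

\proof With $\psi_0=\Gamma'/\Gamma$,
$$
\log\mu_\gamma(m,z)=\gamma\log2+\int_0^{\gamma/2}
\Big[\psi_0\Big(\frac{|m|-z}2+y\Big)+\psi_0\Big(\frac{|m|+z+2}2-y\Big)\Big]dy .
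$$
For $z=a-imb$ the arguments stay away from the poles. The usual bounds for
$\psi_0$ and its derivatives show that the symbol of $L_b$ is
$(\eps\langle m\rangle)^\gamma(1+\gamma e(m))$, where $e$ extends to a symbol
of order zero on $\R$ with uniform bounds. They also give
$\partial_z\log\mu_\gamma=O(\gamma/\langle m\rangle)$. This proves 1). The
kernel of $\langle m\rangle^\gamma$ is a Bessel kernel with the factor
$1/\Gamma(-\gamma/2)=O(\gamma)$. The remaining part of the symbol is
$\gamma\eps^\gamma$ times a symbol of order $\gamma$. This proves 2).

For 3), fix $\vp_0$ and put $\omega_0=\omega(\vp_0)$. Let $\chi$ be a cutoff
equal to 1 within $3\omega_0/8$ of $\vp_0$ and supported within $\omega_0/2$.
By 1), the symbol of $L_b-1$ is $O(\tau(1+\omega_0|m|)^{1/4})$, which handles
$\chi v$. By 2), the contribution of $(1-\chi)v$ is
$O(\gamma\log(1/\eps)\|v\|_{L^\infty})$ in the rescaled $C^1$ norm. \qed

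We call a pair $(v,\beta)\in H^1(\T)\times\R$ {\it admissible} if
$$
\|(v,\beta)\|_\ell\equiv\eps^{-1}\|v\|_{O^1_0}+|\beta|\le R\tau .
$$
To such a pair we associate
\begin{equation}\label{assoc}
b=\gamma\eps(1+\beta),\quad g=g_*+v,\quad f=T_bg-T_bg(0),\quad
\sigma=-1-\frac{f'(0)}\eps .
\end{equation}

\begin{prop}\label{pT}
Let $(v,\beta)$ be admissible and $M(\vp)=\eps^{-2}\int_0^\vp v_e$. Then
\begin{equation}\label{fdec}
f=f_*-\eps(1+\sigma)\sin\vp\cos\vp+\eps^2c(\vp)+\eps^2c_0\rho^2+w,
\end{equation}
where $c$ is even, $c_0$ is a constant, $c(0)=w(0)=0$, and
\begin{equation}\label{fbd}
|\sigma-\beta|\lesssim\tau+\eps^{-1}\|v\|_{O_0^1},\quad
|c'|_{-1,1}\lesssim_R\gamma,\quad |c_0|\lesssim_R1,\quad
\|w\|_{O^2_1}\lesssim_R\gamma\eps .
\end{equation}
Moreover, for $0\le\vp\le\pi/2$,
\begin{align}
c(\vp)&=-\gamma\int_0^\vp\frac{M}{\omega}\,d\vp'+O_R(\gamma),\label{cM}\\
T_bg(0)&=\eps^2\big(1+M(\pi/2)+O_R(\tau)\big).\label{val}
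\end{align}
\end{prop}

\proof Admissibility gives
$$
|v_o|_{0,1}\lesssim_R\tau\eps,\quad |v_e|_{-1,1}\lesssim_R\tau\eps^2,\quad
\|v_e\|_{L^1}\lesssim_R\eps^2,\quad \|g\|_{H^1}\lesssim1 .
$$
We call $h$ {\it negligible} if $\|h\|_{H^2}\lesssim_R\gamma\eps^2$, or if $h$
is odd and $\|h\|_{H^3}\lesssim_R\gamma\eps$. Then $h-h(0)$ can be included in
$w$, and $h(0)$ in the error of (\ref{val}).

For $|m|\ge4$, Stirling's formula gives $\mu_{-1}(m,z)=O(|m|^{-1})$ when
$|z-a|\le|m|/8$, and $\mu_{-1}(m,z)=|m|^{-1}+O(|m|^{-3})$ when $|z|\le2$. For
$m=0$ and $m=\pm2$ there are simple poles at $z=1$, with principal parts
$\frac1{4(1-z)}$ and $\frac3{8(1-z)}$. Therefore
$$
T_0=Q+\tan(\pi\gamma/2)|D|^{-1}+\gamma S,
$$
where $S$ has a real even symbol of size $O(\langle m\rangle^{-3})$ and
\begin{align*}
Qv(\vp)&=\frac18\int_\T\big(1+3\cos2(\vp-\vp')\big)v(\vp')\,d\vp',\\
|D|^{-1}v(\vp)&=-\frac1\pi\int_\T\log|2\sin(\vp-\vp')|\,v(\vp')\,d\vp' .
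\end{align*}
We examine the terms of $T_bg-f_*=(T_b-T_0)g+T_0v$ in turn.

(a) On the modes $|m|\ge4$, Cauchy's estimates show that the symbol of
$T_b-T_0$ is the sum of an odd imaginary term $O(\gamma bm^{-2})$ and a term
$O(\gamma b^2/|m|)$. The first sends $g_*$ to an odd function of size
$O(\gamma b)$ in $H^3$, and $v$ to a function of size
$O(\gamma b\|v\|_{L^2})$ in $H^2$. The second sends $g$ to a function of size
$O(\gamma b^2)$ in $H^2$. All of these are negligible.

(b) The mode $m=0$ does not depend on $b$. For $m=\pm2$ we have
$1-z=\gamma(1\pm2ib/\gamma)$. The ratio of the symbols of $T_b$ and $T_0$ is
thus
$$
1\mp2i(b/\gamma)(1+O(\gamma))-4(b/\gamma)^2(1+O(\gamma))+O(\eps^3),
$$
where the two terms $O(\gamma)$ are real. The component of $f_*$ in these
modes is $-\frac14(1+O(\tau))\cos2\vp$. Hence these modes of $(T_b-T_0)g$ add
up to
$$
-\eps\big(1+\beta+O(\tau)\big)\sin\vp\cos\vp
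+\eps^2\big(1+O_R(\tau)\big)\cos2\vp ,
$$
the contribution of $v$ being $O_R(\tau\eps^2)$. Recall that
$\cos2\vp=1-2\rho^2$.

(c) The functions $\gamma Sv_e$ and $\gamma Sv_o$ are negligible. Next,
$Qv_o$ is $O(\|v\|_{O^1_0})$ times $\sin\vp\cos\vp$, and $Qv_e-Qv_e(0)$ is
$O_R(\eps^2)$ times $\rho^2$. Also
$$
Qv_e(0)=\frac12\int_\T v_e-\frac34\int_\T\rho^2v_e
=\eps^2\big(M(\pi/2)+O_R(\tau)\big).
$$

(d) The operator ${\cal H}=\partial_\vp|D|^{-1}$ has kernel
$-\pi^{-1}\cot(\vp-\vp')$ and is bounded on $H^1$. Splitting with a cutoff as
in Proposition \ref{pL}, we get
$|{\cal H}h|_{k,1}\lesssim\tau^{-1}|h|_{k,1}$ for $k=0,-1$. It follows that
the odd function $\tan(\pi\gamma/2)|D|^{-1}v_o$ can be included in $w$. We
define
$$
\eps^2c=\tan(\pi\gamma/2)\big(|D|^{-1}v_e-|D|^{-1}v_e(0)\big).
$$
Then $|c'|_{-1,1}\lesssim_R\gamma$. The value that was subtracted is
$O_R(\gamma\tau\eps^2\log^2\eps)=O_R(\tau\eps^2)$.

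Items (a)--(d) prove (\ref{fdec}), (\ref{fbd}) and (\ref{val}), once the term
$w'(0)\sin\vp\cos\vp$ has been moved from $w$ into the second term of
(\ref{fdec}).

To prove (\ref{cM}), let $n=|v_e|_{-1,1}$. For $0<\vp\le10\eps$, both
${\cal H}v_e$ and $\omega^{-1}\int_0^\vp v_e$ are $O(n/\omega)$. For
$10\eps\le\vp\le\pi/2$, the region $|\vp'|\ge\vp/2$ contributes $O(n/\omega)$
to ${\cal H}v_e(\vp)$. On $|\vp'|\le\vp/2$ we have
$\cot(\vp-\vp')=\cot\vp+O(|\vp'|/\vp^2)$, and
$\cot\vp=\omega^{-1}+O(1+\eps\omega^{-2})$. In both cases
$$
{\cal H}v_e(\vp)=-\frac2{\pi\omega}\int_0^\vp v_e
+O\Big(\frac n\omega+\frac n\tau\Big(1+\frac\eps{\omega^2}\Big)\Big).
$$
The integral of the error over $(0,\pi/2)$ is $O(n/\tau)=O_R(\eps^2)$, and
(\ref{cM}) follows. \qed

The last proposition inverts the transport-diffusion operator
$$
{\cal P}v={\cal E}(f,v)=(1+a)fv'-af'v+\eps L_bv
$$
up to a multiple of the function
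$$
\zeta=a\eps g_*(1-\gamma\cos^2\vp),\qquad
\|\zeta-\eps\rho\|_{E^1_1}\lesssim\tau\eps .
$$

\begin{prop}\label{pP}
Let $f$ and $b$ come from an admissible pair. For every $h\in H^1(\T)$ there
is a unique $(v,\lambda)\in H^1(\T)\times\R$ with
\begin{equation}\label{lin}
{\cal P}v=h+\lambda\zeta,\qquad v(\pi/2)=0 .
\end{equation}
The function $v$ belongs to $H^{1+\gamma/2}$, and
\begin{equation}\label{linest}
\|v\|_{O^1_0}+\eps|\lambda|\lesssim\|h\|_{E^1_1}.
\end{equation}
Moreover $v=\rho U(q)$ with $q=\cot\vp$, $U(0)=0$, and
\begin{equation}\label{ode}
(1-2\eps'q)U'(q)=-G,\qquad G=\frac{h+\lambda\eps\rho+e}\rho,\qquad
G\big|_{q=1/(2\eps')}=0,
\end{equation}
where $\eps'=\eps(1+O_R(\tau))$ and
$\|e\|_{E^{3/4}_1}\lesssim_R\tau\|h\|_{E^1_1}$.
\end{prop}

\proof We first estimate a given solution. By (\ref{base}) and Proposition
\ref{pT}, $f$ is within $O_R(\tau)$ of
$\frac12\rho^2-\eps\sin\vp\cos\vp$ in $E^2_2$. In particular
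$\eps^{-2}f(\eps y)$ is close to $y^2/2-y$ in $H^2(-50,50)$, and
$f\gtrsim\rho^2$ where $\rho\ge5\eps$. So $f$ has exactly two zeros, $0$ and
$\vp_2=2\eps(1+O_R(\tau))$, and both are simple. Put
$$
\eps'=\tfrac12\tan\vp_2,\qquad f_0=\tfrac12\rho^2(1-2\eps'\cot\vp),\qquad
n=\frac{2f_0}{(1+a)f}.
$$
The functions $f$ and $f_0$ have the same zeros, and
$\|f-f_0\|_{E^2_2}\lesssim_R\tau$. Using Hardy's inequality at the zeros, we
obtain $\|n-1\|_{E^1_0}\lesssim_R\tau$. Multiplying (\ref{lin}) by $n$ gives
$$
2f_0v'-f_0'v+\eps'v=h+\lambda\eps\rho+e,
$$
$$
e=(n-1)h+\lambda(n\zeta-\eps\rho)+(anf'-f_0')v+\eps'v-\eps nL_bv .
$$
By the product rules and part 3) of Proposition \ref{pL},
\begin{equation}\label{ebd}
\|e\|_{E_1^{3/4}}\lesssim_R\tau
\big(\|h\|_{E^1_1}+\eps|\lambda|+\|v\|_{O^1_0}\big).
\end{equation}
A direct computation shows that $2f_0\rho'-f_0'\rho+\eps'\rho=0$. Writing
$v=\rho U(\cot\vp)$ on $(0,\pi)$ therefore gives the differential equation in
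(\ref{ode}). Near $q=1/(2\eps')$, that is, near $\vp_2$, the function $U$ is
bounded and $G$ is in $C^{1/4}$. Hence $G$ vanishes there. Let
$$
Y=\|h\|_{E^1_1}+\|e\|_{E^{3/4}_1}+\tau\|v\|_{O^1_0}.
$$
Evaluating $G$ at $\vp_2$ gives $\eps|\lambda|\lesssim Y$. Since
$\rho=\langle q\rangle^{-1}$, we also have
$|G_e|\lesssim Y(1+\eps|q|)$ and $|G_o|\lesssim Y\eps\langle q\rangle$. For
$|q|\le1/(4\eps')$,
\begin{equation}\label{parity}
(U_o)'=-\frac{G_e+2\eps'qG_o}{1-4\eps'^2q^2},\qquad
(U_e)'=-\frac{G_o+2\eps'qG_e}{1-4\eps'^2q^2},
\end{equation}
so $|U_o|\lesssim Y|q|$ and $|U_e|\lesssim Y\eps\langle q\rangle^2$. For
larger $|q|$ we have $|U'|\lesssim Y(1+|1-2\eps'q|^{-3/4})$, so
$|U|\lesssim Y|q|$. Together these give $\|v\|_{O^0_0}\lesssim Y$.

We turn to $p=v'$. Where $\rho\ge5\eps$ we divide (\ref{lin}) by $f$ and find
\begin{equation}\label{outer}
|(v_o)'|\lesssim Y\omega^{-1},\qquad |(v_e)'|\lesssim Y\eps\omega^{-2}.
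\end{equation}
In the remaining region we differentiate (\ref{lin}):
\begin{equation}\label{diff}
(1+a)fp'+f'p+\eps L_bp=af''v+h'+\lambda\zeta' .
\end{equation}
Here $f$ is Lipschitz and the right side is in $L^2$. By Friedrichs'
commutator lemma and part 1) of Proposition \ref{pL}, testing the mollified
equation with the mollified $p$ shows that $p\in H^{\gamma/2}$. The same
lemma justifies the next identity. Let $\chi=1$ for $\rho\le10\eps$ and
$\chi=0$ for $\rho\ge20\eps$, with $|\chi'|\lesssim1/\eps$. Testing
(\ref{diff}) with $\chi^2p$ yields
\begin{align*}
\eps\int\chi p\,L_b(\chi p)={}&-\frac\gamma2\int f'\chi^2p^2
+(1+a)\int f\chi\chi'p^2\\
&+\int\chi^2p\,(af''v+h'+\lambda\zeta')+\eps\int\chi p\,[L_b,\chi]p .
\end{align*}
The left side is at least $\frac\eps4\|\chi p\|_{L^2}^2$. On the support of
$\chi$ we have $|f'|+|f\chi'|\lesssim\eps$. So the first term on the right is
absorbed, and the second is $O(Y^2)$ by (\ref{outer}). The third is
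$O(\eps^{1/2}Y\|\chi p\|_{L^2})$. In the fourth we use part 2) of Proposition
\ref{pL}, with Schur's test on $\rho\le40\eps$ and a dyadic sum elsewhere, to
get
$$
\big\|\chi[L_b,\chi]p\big\|_{L^2}\lesssim\gamma\eps^{-1/2}\|v\|_{O^1_0}.
$$
Thus $\|\chi p\|_{L^2}\lesssim\eps^{-1/2}Y$. With (\ref{outer}) this gives
$\|v\|_{O^1_0}+\eps|\lambda|\lesssim Y$. For small $\gamma$, (\ref{ebd}) now
yields (\ref{linest}) and the bound on $e$.

For existence, let $k_0$ be large. The $H^1$ energy estimate based on
(\ref{diff}) and Galerkin's method show that ${\cal P}+k_0$ has an inverse
${\cal K}:H^1\to H^{1+\gamma/2}$. This inverse is compact on $H^1$. Problem
(\ref{lin}) is equivalent to
$$
v-k_0{\cal K}v-\lambda{\cal K}\zeta={\cal K}h,\qquad v(\pi/2)=0 .
$$
The left sides define a compact perturbation of the identity on
$H^1\times\R$. It is injective by (\ref{linest}), hence invertible. \qed

\section{The main theorem and its proof}\label{sec3}

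\begin{thm}\label{main}
There is $\alpha_0>0$ with the following property. For every
$\alpha\in(0,\alpha_0)$ and $\kappa>0$ there are $A,b>0$ and a $\pi$-periodic
function $g\in C^\infty$ such that
$$
\Theta=-A\,r^{1-2\alpha}g(\vp-b\log r)
$$
is a steady solution of (\ref{qg}) on $\R^2$ with $F=0$. Moreover
$g=|\sin\vp|+O(\sqrt\alpha)$ uniformly, and both $b/\alpha$ and
$\kappa\alpha/A$ are comparable to $\exp(-\pi/\sqrt{8\alpha})$. In
particular $\Theta$ is H\"older continuous with exponent $1-2\alpha$, and with
no larger exponent at the origin.
\end{thm}

\proof We solve (\ref{profile}) by a fixed point argument in $(v,\beta,\ell)$.

\medskip\noindent{\it Step 1. The source term.}
Fix $\ell\in J$ and an admissible pair $(\bar v,\bar\beta)$. Let $b$,
$\bar g$, $f$, $\sigma$ be given by (\ref{assoc}), and let $c$, $c_0$, $w$ be
as in Proposition \ref{pT}. Note that
\begin{equation}\label{csize}
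|c|\lesssim_R\gamma d\lesssim\tau .
\end{equation}
Put $w_1=\eps^2c+\eps^2c_0\rho^2+w$. Since $g_*'=ag_*\cot\vp$ and
$(1+a)\cos^2\vp-\cos2\vp=1-\gamma\cos^2\vp$, formulas (\ref{base}) and
(\ref{fdec}) give ${\cal E}(f,g_*)=-h-\sigma\zeta$, where
$$
h=\zeta-\eps L_bg_*-ag_*\big((1+a)w_1\cot\vp-w_1'\big).
$$
Let $(v,\lambda)$ solve (\ref{lin}) with this $h$. Then
\begin{equation}\label{resid}
{\cal E}(f,g_*+v)=(\lambda-\sigma)\zeta .
\end{equation}
We claim that
\begin{equation}\label{source}
\big\|h-\eps\gamma d\,\rho+2\eps^2c\,\rho\cot\vp\big\|_{E^1_1}
\lesssim_R\gamma\eps .
\end{equation}

All errors in this paragraph are measured in $E^1_1$. By (\ref{base}),
$\zeta-\eps L_0g_*=\eps\rho\eta(1-\eta)+O(\gamma\eps)$. For $\rho\ge\eps/2$
we have $\eta(1-\eta)=\gamma d+O(\gamma)$, with derivative
$O(\gamma/\omega)$. For $\rho\lesssim\eps$ we use that
$|y|^{1-\gamma}-|y|^{1-2\gamma}$ is $O(\gamma)$ in $H^1$ on bounded
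intervals. Thus $\zeta-\eps L_0g_*=\eps\gamma d\rho+O(\gamma\eps)$. Since
$g_*$ is bounded in $H^{5/4}$, the function $\eps(L_b-L_0)g_*$ is
$O(\gamma\eps^2)$ in $H^1(\T)$, hence $O(\gamma\eps)$ in $E_1^1$. The terms
containing $w$ and $c'$ are $O_R(\gamma\eps)$ by (\ref{fbd}) and Hardy's
inequality. The term containing $c_0$ is even smaller, because
$(1+a)\rho^2\cot\vp-(\rho^2)'=-\gamma\sin\vp\cos\vp$. Finally,
$a(1+a)g_*=2\rho+O(\tau)$, while
$\|\eps^2c\cot\vp\|_{E^1_0}\lesssim\eps\sup|c|+O_R(\gamma\eps)$. With
(\ref{csize}) this proves (\ref{source}).

The same bounds and (\ref{linest}) give
\begin{equation}\label{vsize}
\|v\|_{O^1_0}+\eps|\lambda|\lesssim\|h\|_{E^1_1}
\lesssim\eps\big(\tau+\sup|c|\big).
\end{equation}

\medskip\noindent{\it Step 2. The even part of the response.}
By (\ref{csize}) and (\ref{vsize}), the error $e$ in (\ref{ode}) is
$O_R(\gamma\eps)$ in $E^{3/4}_1$. At $q=1/(2\eps')$ we have $d=O(1)$ and
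$c=O_R(\gamma)$. The vanishing of $G$ at this point and (\ref{source}) then
give $\lambda=O_R(\gamma)$. Therefore, for $|q|\le1/(4\eps')$,
$$
G_e=\eps\gamma d+O_R(\gamma\eps),\qquad
G_o=-2\eps^2cq+O_R(\gamma\eps^2\langle q\rangle).
$$
In this range $\eps|q|\lesssim e^{-d}$, so
$(|c|+\gamma d)\eps^2q^2\lesssim_R\gamma$. Hence (\ref{parity}) becomes
$$
(U_e)'=2\eps^2q\,(c-\gamma d)+O_R(\gamma\eps^2\langle q\rangle).
$$
The derivative of $c-\gamma d$ with respect to $q$ is
$O_R(\gamma/\langle q\rangle)$. Integrating by parts, we find
$$
v_e=\rho U_e=\eps^2(c-\gamma d)\frac{\cos^2\vp}\rho
+O_R\Big(\frac{\gamma\eps^2}\omega\Big).
$$
The integral of $|\rho^{-1}\cos^2\vp-\omega^{-1}|$ over this range is bounded.
The complementary range has length $O(\eps)$, and there
$v_e=O_R(\tau\eps)$. We conclude that, for $0\le\vp\le\pi/2$,
\begin{equation}\label{Mc}
\eps^{-2}\int_0^\vp v_e=\int_0^\vp\frac{c-\gamma d}\omega\,d\vp'+O_R(\tau).
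\end{equation}

\medskip\noindent{\it Step 3. The fixed point.}
Keep $\gamma$ fixed. Given $(v,\beta,\ell)\in H^1(\T)\times\R\times J$, put
$$
\vartheta=\frac{R\tau}{\max\{R\tau,\|(v,\beta)\|_\ell\}}\in(0,1],\qquad
(\bar v,\bar\beta)=\vartheta\,(v,\beta).
$$
This pair is admissible. Let $(\tilde v,\lambda)$ be the solution of
(\ref{lin}) obtained from it in Step 1, and define
$$
\Phi(v,\beta,\ell)=\Big(\tilde v,\ \bar\beta+\lambda-\sigma,\
\Pi\big(\ell+\eps^{-2}T_b\bar g(0)\big)\Big),
$$
where $\Pi$ is the nearest point projection of $\R$ onto $J$. By
(\ref{vsize}) and the energy estimate for (\ref{diff}), the range of $\Phi$
is bounded in $H^{1+\gamma/2}\times\R\times J$, hence relatively compact. The
data $f\in H^2$, $h,\zeta\in H^1$, $b$ and $\sigma$ depend continuously on
$(v,\beta,\ell)$. Compactness and the uniqueness in Proposition \ref{pP}
then show that $\Phi$ is continuous. By Schauder's theorem, $\Phi$ has a
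fixed point $(v,\beta,\ell)$.

At this fixed point we use the variable $x=\tau d(\vp)$. It runs from $0$ to
$x_1=\ell+O(\tau)$ as $\vp$ runs from $0$ to $\pi/2$. We regard
$$
C=c/\tau,\qquad M=\eps^{-2}\int_0^\vp v_e
$$
as functions of $x$. Formula (\ref{cM}), applied to $\bar v=\vartheta v$, and
formula (\ref{Mc}) read
\begin{equation}\label{volterra}
C(x)=-\vartheta\int_0^xM(y)\,dy+O_R(\tau),\qquad
M(x)=\int_0^x\big(C(y)-y\big)\,dy+O_R(\tau).
\end{equation}
By Gronwall's inequality, $|C|$ is bounded by an absolute constant when
$\gamma$ is small. Then (\ref{vsize}) gives
$\|v\|_{O^1_0}+\eps|\lambda|\lesssim\tau\eps$, and (\ref{fbd}) gives
$|\beta|=|\bar\beta-\sigma+\lambda|\lesssim\tau$. Thus
$\|(v,\beta)\|_\ell\le C_*\tau$, with $C_*$ independent of $R$. We now fix
$R=C_*+1$, and obtain $\vartheta=1$.

It follows that $(\bar v,\bar\beta)=(v,\beta)$ and $\lambda=\sigma$. By
(\ref{resid}), the function $g=g_*+v$ satisfies
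$$
{\cal E}(f,g)=0,\qquad f=T_bg-T_bg(0).
$$
It remains to show that $T_bg(0)=0$. For $\vartheta=1$ and without error
terms, (\ref{volterra}) says that $M''=-M-1$ and $M(0)=M'(0)=0$. Gronwall's
inequality therefore gives $M(x)=\cos x-1+O(\tau)$. By (\ref{val}),
$$
\eps^{-2}T_bg(0)=\cos\ell+O(\tau).
$$
This number is positive if $\ell=\pi/4$ and negative if $\ell=3\pi/4$. In
either case $\ell$ would not be fixed by $\Phi$. So $\ell$ is interior to
$J$, and the fixed point equation gives $T_bg(0)=0$. We have solved
(\ref{profile}). Furthermore $\ell=\pi/2+O(\tau)$, so $\eps$ is comparable to
$\exp(-\pi/(2\tau))$. The statements about $A$, $b$ and the size of $g$
follow from (\ref{ansatz}) and (\ref{assoc}).

\medskip\noindent{\it Step 4. Smoothness of the profile.}
Suppose that $g\in H^s(\T)$ for some $s\ge1$. Then $f\in H^{s+1}$, and
$$
(1+a)fg'+\eps L_bg=af'g\in H^s .
$$
Let ${\cal J}$ be $\langle D\rangle^s$ composed with a mollifier. Then
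$\|[{\cal J},f]g'\|_{L^2}\le C_s\|f\|_{H^{s+1}}\|g\|_{H^s}$, uniformly in the
mollifier. Apply ${\cal J}$ to the equation and test with ${\cal J}g$. Part
1) of Proposition \ref{pL} gives $g\in H^{s+\gamma/2}$. Starting from $s=1$,
we obtain $g\in C^\infty$.

The steady equation thus holds classically away from the origin. Since
$\Theta$ and its velocity are continuous and $\nabla\Theta$ is locally
integrable, it holds on $\R^2$ in the sense of distributions. \qed

\section{Solutions of finite energy}\label{sec4}

\begin{thm}\label{finite}
Let $\alpha\in(0,\alpha_0)$, $\kappa>0$, and let $\Theta$ be given by Theorem
\ref{main}. There are a compactly supported function
$$
\theta\in C^{1-2\alpha}(\R^2)\cap H^1(\R^2)\cap C^\infty(\R^2\setminus\{0\})
$$
and a force $F\in\bigcap_kH^k(\R^2)$, vanishing in a neighborhood of the
origin, such that $\theta$ is a steady solution of (\ref{qg}) and
$$
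\theta(x)=\Theta(x)+O(|x|^{5/4})\quad\mbox{as }x\to0 .
$$
Thus $\theta$ is a Leray-Hopf solution on every finite time interval, it is
bounded in $C^{1-2\alpha}$, and it belongs to no $C^\delta$ with
$\delta>1-2\alpha$.
\end{thm}

\proof We cut off $\Theta$ and correct the resulting error near the origin.
All functions on $\R^2$ will be even in $x$. We write
$\{\psi,\theta\}=\nabla^\perp\psi\cdot\nabla\theta$, and use the coordinates
$s=\log r$, $y=\vp-b\log r$ on the cylinder $Z=\R\times\T$. For
$N\in[\frac54,\frac32]$, let ${\cal A}$ and ${\cal B}$ be the Fourier
multipliers on $Z$ that multiply $e^{i\xi s+imy}$ by
$\mu_{-1}(m,N+i\xi-imb)$ and $\mu_\gamma(m,N+i\xi-imb)$. There are no poles
in this range of $N$. By Stirling's formula these are symbols of orders $-1$
and $\gamma$, and the real part of the second is at least
$C^{-1}(|m|+|\xi|)^\gamma-C$. In this proof constants may depend on $\Theta$.

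\medskip\noindent{\it Step 1. Five moments.}
Let $k_1,\dots,k_5$ be the functions
$$
r^{-1},\qquad r^{-2-\gamma},\qquad r^{-3},\qquad r^{-3}\cos2\vp,\qquad
r^{-3}\sin2\vp .
$$
Choose even functions $e_j\in C_c^\infty(\{2<r<3\})$ with
$\int e_jk_i\,dx=\delta_{ij}$. Suppose that $W\in H^3(Z)$ vanishes for large
$s$, and that $\int r^NWk_i\,dx=0$ for all $i$. Then
\begin{equation}\label{conj}
\Lambda^{-1}(r^NW)=r^{N+1}{\cal A}W,\qquad
\Lambda^\gamma(r^NW)=r^{N-\gamma}{\cal B}W .
\end{equation}
Indeed, by density we may assume that $W\in C_c^\infty(Z)$. Expand $r^NW$ in
the functions $r^ze^{im\vp}$ with ${\rm Re}\,z=-3/2$, on which
(\ref{mellin}) holds exactly, and move the contour to ${\rm Re}\,z=N$. The
poles crossed are those of $\mu_{-1}$ at $(m,z)=(0,-1)$, $(0,1)$, $(\pm2,1)$,
and that of $\mu_\gamma$ at $(0,\gamma)$. The residues are combinations of
the five moments, so they vanish.

Let $\chi$ be a radial cutoff equal to 1 for $r\le1$ and to 0 for $r\ge2$.
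Let $\Psi$ and $D$ be the functions $\Lambda^{-1}\Theta$ and
$\Lambda^\gamma\Theta$ given by (\ref{mellin}), so that
$\{\Psi,\Theta\}+\kappa D=0$. For $\theta_0=\chi\Theta+\sum c_je_j$, the
functions
$$
P_1=\Lambda^{-1}\theta_0-\Psi,\qquad P_2=\Lambda^\gamma\theta_0-D
$$
are smooth and even in $r<1$. We can prescribe $P_1(0)$, $\nabla^2P_1(0)$ and
$P_2(0)$ through the five constants $c_j$. We choose them so that
$P_1=O(r^4)$ and $P_2=O(r^2)$.

We look for $\theta$ in the form
$$
\theta=\theta_0+r^N\widetilde W,\qquad
\widetilde W=\chi W-r^{-N}\sum_je_j\int\chi r^NWk_j\,dx .
$$
The map $W\mapsto\widetilde W$ is bounded on every $H^j(Z)$, $j\ge0$.
Moreover $\widetilde W=W$ for $r\le1$, and (\ref{conj}) applies to
$\widetilde W$. In $r<1$ we therefore have
$$
r^{\gamma-N}\big(u\cdot\nabla\theta+\kappa\Lambda^\gamma\theta\big)
={\cal L}W+V[W]\cdot\nabla_{s,y}W+G[W],
$$
where
$$
{\cal L}W=r^{\gamma-N}\big(\{\Psi,r^NW\}+\{r^{N+1}{\cal A}W,\Theta\}\big)
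+\kappa{\cal B}W,
$$
\begin{align*}
V[W]\cdot\nabla_{s,y}W&=r^\gamma\{P_1+r^{N+1}{\cal A}\widetilde W,W\},\\
G[W]&=r^{\gamma-N}\Big(\{P_1,\Theta\}+\kappa P_2
+W\{P_1+r^{N+1}{\cal A}\widetilde W,r^N\}\\
&\qquad\qquad+\{r^{N+1}{\cal A}(\widetilde W-W),\Theta\}\Big)
+\kappa{\cal B}(\widetilde W-W).
\end{align*}

\medskip\noindent{\it Step 2. The linear operator.}
The operator ${\cal L}$ is the sum of a real vector field, an operator of
order zero, and $\kappa{\cal B}$. Its coefficients are smooth and independent
of $s$. For vector fields $V$ in the unit ball of $H^3(Z)$ and $0\le j\le3$,
the usual commutator estimates give
\begin{equation}\label{gard}
{\rm Re}\,\big(({\cal L}+V\cdot\nabla)W,W\big)_{H^j}\ge
C^{-1}\|W\|^2_{H^{j+\gamma/2}}-C\|W\|_{H^j}^2 .
\end{equation}
By Galerkin's method and Friedrichs' lemma, for $k_0$ large the inverse
${\cal R}_V=({\cal L}+V\cdot\nabla+k_0)^{-1}$ exists and maps
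$H^{j-\gamma/2}$ boundedly to $H^{j+\gamma/2}$.

The Fourier transform in $s$ turns ${\cal L}$ into a family ${\cal L}(z)$ of
operators on $\T$, holomorphic in $z=N+i\xi$. The analogue of (\ref{gard})
holds for this family. Thus $({\cal L}(z)+k_0)^{-1}$ is holomorphic and
compact on $L^2(\T)$, and ${\cal L}(z)$ has a uniformly bounded inverse for
large $|\xi|$. By the analytic Fredholm theorem, ${\cal L}(z)$ fails to be
invertible only on a discrete set of $z$. We fix $N\in(\frac54,\frac32)$ such
that the line ${\rm Re}\,z=N$ misses this set. Then ${\cal L}^{-1}$ is
bounded on $L^2(Z)$. By the smoothing property of ${\cal R}_0$, it is also
bounded on $H^j(Z)$ for $j\le3$. Hence $I-k_0{\cal R}_0$ is invertible on
these spaces, with inverse $I+k_0{\cal L}^{-1}$.

For $j=2,3$, the difference
${\cal R}_V-{\cal R}_0=-{\cal R}_0V\cdot\nabla{\cal R}_V$ has norm
$O(\|V\|_{H^3})$ from $H^j$ to $H^{j-1}$. It is bounded from $H^j$ to
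$H^{j+\gamma/2}$. By interpolation, its norm on $H^j$ tends to zero with
$\|V\|_{H^3}$. So for small $V$ the operator ${\cal L}+V\cdot\nabla$ has a
uniformly bounded inverse on $H^2$ and on $H^3$.

\medskip\noindent{\it Step 3. The nonlinear equation.}
Let $\chi_0(x)=\chi(x/r_0)$. On the unit ball of $H^3(Z)$, the $H^3$ norms of
$\chi_0V[W]$ and $\chi_0G[W]$ tend to zero as $r_0\to0$. So do the Lipschitz
constants of these two maps in the $H^2$ norm. Indeed, the terms containing
$\widetilde W-W$ are small because this function is supported in $s\ge0$,
while the kernels of ${\cal A}$ and ${\cal B}$ are smooth and rapidly
decreasing away from the diagonal. Every other term carries a positive power
of $r$, since $a<N<2$. For small $r_0$, the map
$$
W\mapsto-\big({\cal L}+\chi_0V[W]\cdot\nabla\big)^{-1}\chi_0G[W]
$$
therefore preserves the unit ball of $H^3$ and is a contraction on it in the
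$H^2$ norm. Let $W$ be its fixed point. If $W\in H^j$ with $j\ge3$, then
$\chi_0V[W]$ and $\chi_0G[W]$ belong to $H^j$. The $H^j$ energy estimate then
gives $W\in H^{j+\gamma/2}$. Hence $W$ belongs to every $H^j(Z)$.

The function $\theta=\theta_0+r^N\widetilde W$ is compactly supported and
smooth away from the origin. Near the origin, $\theta-\Theta=O(r^N)$ and
$\nabla(\theta-\Theta)=O(r^{N-1})$. In particular
$\theta\in C^{1-2\alpha}\cap H^1$. Define
$F=u\cdot\nabla\theta+\kappa\Lambda^\gamma\theta$. By construction $F=0$ for
$r<r_0$. Elsewhere $F$ is smooth, and for $r>3$ it equals
$\kappa\Lambda^\gamma\theta$, which decays like $r^{-2-\gamma}$ together with
its derivatives. Finally, since $\theta\in H^1\cap L^\infty$, we may test the
equation with $\theta$. This gives the energy identity
$\kappa\|\Lambda^\alpha\theta\|_{L^2}^2=\int F\theta\,dx$. \qed

\end{document}
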